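\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}

\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\lgrt}{\mathfrak{lgrt}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{The double shuffle and pentagon equations in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every depth the linearized double shuffle equations imply the linearized pentagon equation up to an error of lower order. In depth $d$ and weight $w$, the solutions of the pentagon equation have codimension $O(w^{d-3})$ in the double shuffle space, whose dimension grows on average like $w^{d-1}$.

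We also show that this dimension is asymptotically at most the number of Lyndon words of length $d$ and weight $w$ in the generators $\sigma_3,\sigma_5,\dots$ of the Grothendieck-Teichm\"uller Lie algebra. This improves on the bound given by the dihedral symmetries by a factor which is exponential in $d$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Grothendieck-Teichm\"uller Lie algebra $\grt_1$ of V. Drinfeld \cite{Drinfeld} consists of Lie series $\psi(X,Y)$ subject to three equations, of which the essential one is the pentagon. By F. Brown's theorem \cite{Brown12} and the recent solution of the Deligne-Drinfeld conjecture \cite{OpenAI,Willwacher}, it is free on generators $\sigma_3,\sigma_5,\dots$. Its depth filtration $\mf^d\grt_1$, by the number of letters $Y$, is much less well understood. M. Felder \cite{Felder17} identified $\mf^2\grt_1/\mf^3\grt_1$ with the cohomology of two-loop graphs, a space of polynomials with explicit relations, and asked for a similar description in higher depth.

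There are two natural systems of polynomial equations to consider. The part of lowest depth of the pentagon equation defines a space $\lgrt_{w,d}$ in weight $w$ and depth $d$. The same procedure applied to the double shuffle relations for multiple zeta values gives the space $\ls_{w,d}$ studied by A. Goncharov \cite{Goncharov}, by K. Ihara, M. Kaneko and D. Zagier \cite{IKZ} and by F. Brown \cite{Brown21}. For $d\geq2$ we have
\begin{equation}\label{eq:chain}
[\mf^d\grt_1/\mf^{d+1}\grt_1]_w\subset\lgrt_{w,d}\subset\ls_{w,d},
\end{equation}
where the second inclusion is the linearized form of H. Furusho's theorem \cite{Furusho} that the pentagon implies the double shuffle relations. Both inclusions are conjectured to be equalities. This is known for $d\leq3$ \cite{Goncharov,Brown21}, and it has been checked by computer in a large range \cite{NW}. Our first result is a converse to H. Furusho's theorem which holds, to leading order, in all depths.

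\begin{theorem*}
For every $d\geq2$ there is a constant $C_d$ such that for all $w$,
\begin{equation*}
0\leq\dim\ls_{w,d}-\dim\lgrt_{w,d}\leq C_d\,w^{d-3}.
\end{equation*}
For $d\leq4$ the two spaces are equal.
\end{theorem*}

The sum of the $\dim\ls_{w,d}$ over $w\leq W$ grows like $W^d$ (Remark \ref{rmk:lower}). Thus the double shuffle solutions which violate the pentagon account for a proportion $O(W^{-2})$ of the total dimension.

The second result concerns the size of $\ls_{w,d}$ itself. The Broadhurst-Kreimer conjecture \cite{BK,Brown21} predicts that for $w\equiv d \bmod 2$,
\begin{equation*}
\dim\ls_{w,d}\sim c_d\,\frac{(w/2)^{d-1}}{d!},\qquad c_d=\Big(\frac{3+\sqrt3}{6}\Big)^d+\Big(\frac{3-\sqrt3}{6}\Big)^d.
\end{equation*}
Depth four can be approached through the cohomology of $GL_4(\Z)$ \cite{Horozov}. The bounds in arbitrary depth of which we are aware come from finite groups of symmetries. One family of shuffle equations together with the dihedral symmetry gives the constant $2^{d-1}/(d+1)$ in place of $c_d$. We lower this constant to $1$.

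\begin{theorem*}
For every $d\geq2$, as $w\to\infty$,
\begin{equation*}
\dim\ls_{w,d}\leq(1+o(1))\,\frac{(w/2)^{d-1}}{d!}.
\end{equation*}
\end{theorem*}

For $w\equiv d\bmod 2$, the right hand side is asymptotic to the dimension of the space of Lie words of length $d$ and weight $w$ in the $\sigma_{2k+1}$. The same bound follows for the depth-graded quotients of the full double shuffle Lie algebra, which embed into $\ls$.

Both theorems come from one statement, Proposition \ref{prop:main}, about functions on an arbitrary abelian group. We colour the arguments of a double shuffle solution by two colours and consider the leading term of its failure to satisfy the pentagon. This term is a distribution on tuples in a non-abelian group. A cocycle identity shows that it is invariant under conjugation by the first entry, and the shuffle relations show that its first marginal vanishes. Together, the two properties force it to satisfy linear difference equations with few polynomial solutions.

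Several ingredients are borrowed. Cyclic functions and their bracket go back to V. Drinfeld \cite{Drinfeld} and A. Goncharov \cite{Goncharov}. Reading the pentagon as a coboundary condition modulo braids is due to A. Alekseev and C. Torossian \cite{AT}. Our filtration of the defect is modelled on the loop filtration of \cite{Felder18}, and its first step corresponds to L. Schneps' map from double shuffle to Kashiwara-Vergne solutions \cite{Schneps12}. Over a field, a reduction similar to \eqref{eq:odd} below is used in \cite{CRR}. The idea of bounding dimensions by a reduction modulo $2$ is taken from \cite{Deligne,OpenAI,Willwacher}.

Our results are asymptotic, and they fall short of the conjectures. We do not prove that the error term in the first theorem vanishes for $d\geq5$, we do not reach the constant $c_d$ in the second, and we say nothing new about the first inclusion in \eqref{eq:chain}.

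\section{The Grothendieck-Teichm\"uller Lie algebra}

\subsection{Definitions}

We work over $\Q$. The Lie algebra $\frakt_4$ has generators $t_{ij}=t_{ji}$ for $0\leq i\neq j\leq3$, and relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Put $X_i=t_{0i}$. Elements of $\grt_1$ satisfy the pentagon equation
\begin{equation*}
\psi(X_1,t_{12}+t_{13})+\psi(X_2+t_{12},t_{23})=\psi(t_{12},t_{23})+\psi(X_1+X_2,t_{13}+t_{23})+\psi(X_1,t_{12}).
\end{equation*}
The \emph{weight} of a Lie word in $X,Y$ is its length, and its \emph{depth} is its degree in $Y$. We filter $\frakt_4$ by the degree in $t_{12},t_{13},t_{23}$.

\begin{definition}
Let $\bar\frakt$ be the Lie algebra with generators $X_1,X_2,X_3,t_{12},t_{13},t_{23}$ and, for $\{i,j,k\}=\{1,2,3\}$, relations
\begin{equation*}
[X_i,X_j]=[X_i+X_j,t_{ij}]=[X_k,t_{ij}]=[t_{ij},t_{ik}+t_{jk}]=0.
\end{equation*}
We denote by $\lgrt_{w,d}$ the space of Lie polynomials $\psi$ of weight $w$ and depth $d$ which satisfy the \emph{linearized pentagon equation} in $\bar\frakt$,
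\begin{equation}\label{eq:LP}
\psi(X_1+X_2,t_{13}+t_{23})-\psi(X_2,t_{23})=\psi(X_1,t_{12}+t_{13})-\psi(X_1,t_{12}).
\end{equation}
\end{definition}

\begin{lemma}\label{lemma:flat}
The Lie algebra $\bar\frakt$ is the associated graded of $\frakt_4$, and $X_3,t_{13},t_{23}$ generate a free ideal in it.
\end{lemma}

\begin{proof}
The relations of $\bar\frakt$ hold in the associated graded, so $\bar\frakt$ surjects onto it. The subalgebra of $\bar\frakt$ generated by $X_3,t_{13},t_{23}$ is an ideal. In the quotient, the subalgebra generated by $X_2,t_{12}$ is an ideal of codimension at most one. Since $\frakt_4$ is an iterated extension of free Lie algebras on three, two and one generators, comparing dimensions gives both statements.
\end{proof}

Taking terms of lowest depth in the pentagon equation now gives the first inclusion in \eqref{eq:chain}.

\subsection{The linearized double shuffle equations}

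A function on $\mathcal A^d$, for a set $\mathcal A$, is \emph{alternal} if its sum over all shuffles of two non-empty words vanishes. We regard functions on $\mathcal A^d$ as infinite linear combinations of words of length $d$. The alternal functions are then exactly the Lie series. To
\begin{equation*}
\psi=\sum c_{k_1\dots k_d}\ad_X^{k_1}(Y)\cdots\ad_X^{k_d}(Y)
\end{equation*}
we attach the two polynomials
\begin{equation*}
\psi^\sharp=\sum c_{k_1\dots k_d}u_1^{k_1}\cdots u_d^{k_d},\qquad f_\psi(x_1,\dots,x_d)=\psi^\sharp(x_1,x_2-x_1,\dots,x_d-x_{d-1}).
\end{equation*}
The element $\psi$ is a Lie polynomial if and only if $\psi^\sharp$ is alternal.

\begin{definition}
For $d\geq2$, let $\ls_{w,d}$ be the space of $\psi$ of weight $w$ and depth $d$ for which both $\psi^\sharp$ and $f_\psi$ are alternal.
\end{definition}

\begin{theorem}[\cite{Goncharov}, Section 4; \cite{Schneps15}, Section 2.5]\label{thm:push}
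Let $\psi\in\ls_{w,d}$ and $u_0=-u_1-\dots-u_d$. Then $\psi^\sharp(u_1,\dots,u_d)=\psi^\sharp(u_0,\dots,u_{d-1})$. Moreover, $\psi=0$ unless $w\equiv d\bmod2$.
\end{theorem}

\section{Cyclic functions}

\subsection{Definitions}

\begin{definition}
A \emph{cyclic function} of depth $d$ on an alphabet $\mathcal A$ is a function $H$ on $\mathcal A^{d+1}$ which is invariant under rotation of its arguments, and for which $\partial_aH:=H(a,-,\dots,-)$ is a Lie series for every $a\in\mathcal A$. It defines the derivation $D_H(a)=[a,\partial_aH]$.
\end{definition}

The bracket of cyclic functions of depths $k$ and $l$, with $d=k+l$, is
\begin{equation}\label{eq:bracket}
\begin{split}
\{H,H'\}(a_0,\dots,a_d)=\sum_{j\in\Z/(d+1)}\Big(&H(a_j,\dots,a_{j+k})H'(a_j,a_{j+k+1},\dots,a_{j+d})\\
&-H'(a_j,\dots,a_{j+l})H(a_j,a_{j+l+1},\dots,a_{j+d})\Big).
\end{split}
\end{equation}
Separating the term $j=0$ gives the equivalent formula
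\begin{equation}\label{eq:ihara}
\partial_a\{H,H'\}=D_H\partial_aH'-D_{H'}\partial_aH+[\partial_aH,\partial_aH'].
\end{equation}
Thus cyclic functions form a Lie algebra, and $H\mapsto D_H+L_{\partial_aH}$ is a representation of it, where $L$ denotes left multiplication. By \eqref{eq:bracket}, pullback along any map of alphabets is a homomorphism, and so is extension by zero to a larger alphabet.

\begin{remark}\label{rmk:cont}
In all linear maps below, a coefficient of the output depends on finitely many coefficients of the input. They are therefore defined on infinite sums, and an identity between such maps may be checked on finite sums.
\end{remark}

Let $G$ be an abelian group. Cyclic functions on $G$ are always assumed to be invariant under simultaneous translation of all arguments. We call such an $H$ \emph{bialternal} if the function of the steps,
\begin{equation*}
H^\flat(s_1,\dots,s_d):=H(0,s_1,s_1+s_2,\dots,s_1+\dots+s_d),
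\end{equation*}
is alternal. In depth one this is no condition. The next lemma is due to A. Goncharov and J. Ecalle (see \cite{Goncharov,Schneps15}).

\begin{lemma}\label{lemma:closed}
The bracket of two bialternal functions is bialternal.
\end{lemma}

\begin{proof}
Put $s_i=a_i-a_{i-1}$ for $i\in\Z/(d+1)$. In terms of steps, \eqref{eq:bracket} reads
\begin{equation*}
\{H,H'\}^\flat(s_1,\dots,s_d)=\sum_{i\in\Z/(d+1)}[H'^\flat,H^\flat](s_{i+1},\dots,s_{i+d}).
\end{equation*}
The term $i=0$ is a Lie series. In the other terms $s_0$ occurs in one of the two factors, and we remove it by rotating the arguments of that factor. These terms add up to $E_H(H'^\flat)-E_{H'}(H^\flat)$. Here $E_H$ is the derivation sending the letter $e_s$ to $\sum_vH^\flat(v)[v,e_{s-|v|}]$, where $v$ runs over words and $|v|\in G$ is the sum of the letters of $v$. It preserves Lie series.
\end{proof}

\subsection{Braids and the defect}

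We now take several copies of $G$, called \emph{colours} and denoted by $p,p',q$. The letters are $p_x,p'_x,q_x$ with $x\in G$, and all cyclic functions are invariant under the simultaneous translation of all colours. For a function $H$ on $G$, let $H(p)$ be its extension by zero from the colour $p$, and $H(p+q)$ its pullback under the map forgetting the colours. The notations $K(p+p',q)$ and $K(p,p'+q)$ for a two-coloured function $K$ are to be understood in the same way.

Let $\lambda_pK$ be the Lie series obtained from $\partial_{p_0}K$ by setting all letters of colour $p$ equal to zero. If $K$ vanishes on words without the colour $p$, the image of $D_K$ lies in the ideal generated by this colour. Hence, by \eqref{eq:ihara}, $\lambda_p$ is a Lie algebra homomorphism on the space of such $K$.

For $z\in G$, let $t^{pq}_z$ be the cyclic function of depth one which equals $1$ on the pairs $(p_x,q_{x+z})$ and $(q_{x+z},p_x)$, and $0$ on all others. Its derivation $D_z$ is given by
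\begin{equation}\label{eq:Dz}
D_z(p_x)=[p_x,q_{x+z}],\qquad D_z(q_y)=[q_y,p_{y-z}].
\end{equation}
We have $\lambda_pt^{pq}_z=q_z$. In three colours, \eqref{eq:bracket} gives the braid relations
\begin{equation}\label{eq:braid}
\{t^{pp'}_a,t^{pq}_b\}=\{t^{pq}_b,t^{p'q}_{b-a}\}=\{t^{p'q}_{b-a},t^{pp'}_a\}.
\end{equation}
Indeed, each of the three brackets equals $1$ on the rotations of the words $(p_x,p'_{x+a},q_{x+b})$, equals $-1$ on their reversals, and vanishes elsewhere.

For a Lie series $\tau$ in the alphabet $G$, let $B_\tau=\tau(t^{pq})$ be obtained by substituting $t^{pq}_z$ for the letter $z$. This cyclic function vanishes on words of one colour, and $\lambda_pB_\tau=\tau(q)$. Applying the representation $D_H+L_{\partial_{p_0}H}$ to the unit, we find
\begin{equation}\label{eq:B}
\partial_{p_0}B_\tau=\sum_{z\in G^d}\tau(z)\,(D_{z_1}+L_{q_{z_1}})\cdots(D_{z_d}+L_{q_{z_d}})(1).
\end{equation}

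\begin{definition}
Let $H$ be a cyclic function of depth $d\geq2$ on $G$, and $\tau=\partial_0H$. The \emph{defect} of $H$ is
\begin{equation*}
\gamma=H(p+q)-H(p)-H(q)-B_\tau.
\end{equation*}
\end{definition}

The defect vanishes on words of one colour, and $\lambda_p\gamma=0$. By \eqref{eq:B} we have $\partial_{p_0}\gamma=\sum_z\tau(z)\Omega(z)$, where
\begin{equation}\label{eq:Omega}
\Omega(z)=\prod_{i=1}^d(p_{z_i}+q_{z_i})-\prod_{i=1}^dp_{z_i}-\prod_{i=1}^d(D_{z_i}+L_{q_{z_i}})(1)=\sum_{c,M}n_{c,M}\;c^1_{(Mz)_1}\cdots c^d_{(Mz)_d}.
\end{equation}
The last sum is finite. It runs over $c\in\{p,q\}^d$ and $M\in GL_d(\Z)$, with integers $n_{c,M}$ which do not depend on $G$. To see that $M$ is invertible, note that the $i$-th operator creates one new letter, whose label is $z_i$ or differs from an existing label by $\pm z_i$. It follows that
\begin{equation}\label{eq:coeff}
\gamma(p_0,c^1_{a_1},\dots,c^d_{a_d})=\sum_Mn_{c,M}\,\tau(M^{-1}a).
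\end{equation}

A word has \emph{two blocks} if, up to rotation, it consists of a non-empty string of $q$'s followed by a non-empty string of $p$'s.

\begin{lemma}\label{lemma:blocks}
If $H$ is bialternal, then $\gamma$ vanishes on all words with two blocks. Moreover, it vanishes on all words with at most two $p$'s or at most two $q$'s.
\end{lemma}

\begin{proof}
Identify the colours $p$ and $q$ with the cosets $G\times\{0\}$ and $G\times\{1\}$ in $G\times\Z$. The function $H(p+q)$ is the restriction of the pullback of $H$ to $G\times\Z$, which is bialternal. The function $H(p)+H(q)$ is the restriction of the bialternal function which equals $H$ on words contained in one coset and is zero elsewhere. Each $t^{pq}_z$ is the restriction of the function of depth one supported on the steps $\pm(z,1)$. By Lemma \ref{lemma:closed}, $B_\tau$ is the restriction of a bialternal function as well. Hence $\gamma$ is the restriction of a bialternal function $\tilde\gamma$.

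Consider a word consisting of $n$ letters $q$ followed by $m$ letters $p$. Its sequence of steps is $v\,e\,v'$, where $v$ and $v'$ are words in $G\times\{0\}$, the length of $v'$ is $m-1$, and $e\in G\times\{-1\}$. If $m=1$, then $\gamma$ vanishes on it since $\lambda_p\gamma=0$. If $m\geq2$, sum $\tilde\gamma^\flat$ over the shuffles of $v\,e$ with $v'$. Each shuffle is the sequence of steps of a word with two blocks, and all of them except $v\,e\,v'$ have fewer than $m$ letters $p$. The first statement follows by induction on $m$.

Words with a single $p$ or a single $q$ have two blocks. The part of $\partial_{p_0}\gamma$ which is linear in $p$ is a combination of the elements $\ad_{q_{y_1}}\cdots\ad_{q_{y_n}}(p_x)$. The coefficient of such an element is $\gamma(p_0,q_{y_1},\dots,q_{y_n},p_x)$, which is zero. The same argument applies with the colours exchanged.
\end{proof}

\subsection{The leading term of the defect}

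Fix $r,n\geq1$ with $r+n=d$, and assume that $\gamma$ vanishes on all words with at most $r$ letters $p$. Let $\beta$ be the part of $\partial_{p_0}\gamma$ which has degree $r$ in $p$ and degree $n$ in $q$.

Let $U$ be the free associative algebra on the $q_y$, which we declare to be primitive. Form the Hopf algebra $A=U\rtimes\Q[G]$, in which $[x]\,q_y\,[x]^{-1}=q_{x+y}$. For $a=q_{y_1}\cdots q_{y_k}[x]$ put $a\cdot p=\ad_{q_{y_1}}\cdots\ad_{q_{y_k}}(p_x)$. By Lazard elimination, these elements freely generate the Lie ideal generated by the colour $p$. So $\beta$ is in a unique way a combination of products $(a_1\cdot p)\cdots(a_r\cdot p)$, and we regard it as an infinite sum in $A^{\otimes r}$.

Since $A$ is cocommutative, a formula in products and inverses of $a_1,\dots,a_r$ defines a linear operator on $A^{\otimes r}$ by means of the coproduct and the antipode. Identities which hold in all groups hold for these operators. We need
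\begin{align*}
\rho(a_1,\dots,a_r)&=(a_1^{-1}a_2,\dots,a_1^{-1}a_r,a_1^{-1}),\\
\iota(a_1,\dots,a_r)&=(a_1^{-1},\dots,a_r^{-1}).
\end{align*}

\begin{lemma}\label{lemma:inner}
We have $\rho\beta=\beta$ and $\iota\beta=\beta$. In particular, $\beta$ is fixed by
\begin{equation*}
\Theta=\iota\rho^{-1}\iota\rho:\ (a_1,\dots,a_r)\mapsto(a_1,a_1^{-1}a_2a_1,\dots,a_1^{-1}a_ra_1).
\end{equation*}
\end{lemma}

\begin{proof}
Write $p_x=[x]\,p\,[x]^{-1}$ in the free product of $A$ with $\Q[p]$. In the notation above $a\cdot p=a\,p\,a^{-1}$, so
\begin{equation*}
p_0\,(a_1\cdot p)\cdots(a_r\cdot p)=p\;a_1\;p\;a_1^{-1}a_2\;p\cdots p\;a_r^{-1}.
\end{equation*}
The invariance of $\gamma$ under rotation and translation says that the tensor $(a_1,a_1^{-1}a_2,\dots,a_r^{-1})$ formed by the entries following the letters $p$ is cyclically symmetric. This is the equation $\rho\beta=\beta$.

For the second equation, expand $H(p+p'+q)$ in two ways using the definition of $\gamma$. This gives
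\begin{equation}\label{eq:cocycle}
\gamma(p+p',q)+\gamma(p,p')-\gamma(p,p'+q)-\gamma(p',q)=\theta,
\end{equation}
where
\begin{equation*}
\theta=\tau(t^{pp'}+t^{pq})+\tau(t^{p'q})-\tau(t^{pq}+t^{p'q})-\tau(t^{pp'}).
\end{equation*}
By \eqref{eq:braid}, the Lie algebra generated by the $t^{pp'}_z$ and $t^{pq}_z$ is normalized by the $t^{p'q}_z$. It therefore contains $\theta$ if $\tau$ is a finite sum. The homomorphism $\lambda_p$ sends $t^{pp'}_z$ to $p'_z$ and $t^{pq}_z$ to $q_z$. With Remark \ref{rmk:cont}, we obtain for all $\tau$
\begin{equation*}
\theta=\vartheta(t^{pp'},t^{pq}),\qquad\text{where }\vartheta=\lambda_p\theta.
\end{equation*}
As $\lambda_p\gamma=0$, only the first term of \eqref{eq:cocycle} contributes to $\vartheta$. Thus $\vartheta$ is $\partial_{p_0}\gamma$ with $p$ renamed to $p'$. It has degree at least $r$ in $p'$, and its part of degree $r$ is $\beta$.

We now compute the part of $\lambda_{p'}\theta$ of degree $r$ in $p$ in two ways. On the left of \eqref{eq:cocycle}, the first term contributes $\beta$. The second and third terms have degree greater than $r$ in $p$, and the fourth does not contain $p$. So the result is $\beta$.

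On the other hand, let $K_a$ be the image of the generator $a\cdot p'$ under the substitution $p'_z\mapsto t^{pp'}_z$, $q_z\mapsto t^{pq}_z$. It vanishes on words in which $p$ or $p'$ is missing. On words with exactly one $p$ and one $p'$ it is determined by $\lambda_pK_a=a\cdot p'$. Rotating $p\,a\,p'\,a^{-1}$ into $p'\,a^{-1}\,p\,a$, we get
\begin{equation*}
\lambda_{p'}K_a=a^{-1}\cdot p+(\text{terms of higher degree in }p).
\end{equation*}
Since $\lambda_{p'}$ is a homomorphism on the Lie algebra generated by the $K_a$, the part of $\lambda_{p'}\theta$ of degree $r$ in $p$ is $\iota\beta$. Hence $\iota\beta=\beta$.
\end{proof}

To draw a conclusion from this, we number the letters $q$. Let $\mathcal V$ be the finite-dimensional space spanned by the $r$-tuples $(w_1,\dots,w_r)$ of words in $q^1,\dots,q^n$ in which every letter occurs exactly once altogether. For $x\in G^r$ and $y\in G^n$, define $\beta(x;y)\in\mathcal V$ as follows. Its coordinate at $(w_1,\dots,w_r)$ is the coefficient in $\beta$ of $w_1[x_1]\otimes\dots\otimes w_r[x_r]$, after $q^j$ has been replaced by $q_{y_j}$.

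For $S\subset\{1,\dots,n\}$ and $h\in G$, let $T_S(h)$ be the operator on functions of $y$ which substitutes $y_j-h$ for $y_j$, for all $j\in S$. Put
\begin{equation*}
\Delta(h)=\prod_{S\neq\emptyset}\big(1-T_S(h)\big).
\end{equation*}

\begin{proposition}\label{prop:main}
There is an integer $N$, depending only on $r$ and $n$, with the following property. Let $H$ be bialternal, and assume that its defect vanishes on all words with at most $r$ letters $p$. Then, for all $x\in G^r$ and $1\leq i\leq r$, and with $x_0=0$,
\begin{equation*}
\Delta(x_i-x_{i-1})^N\beta(x;-)=0.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $x$. The functions on $G^n$ form a module over the Laurent polynomial ring $R=\Q[T_{ij}^{\pm1}]$, where $T_{ij}$ acts as $T_{\{j\}}(x_i)$. Let $U_R=R\langle q^1,\dots,q^n\rangle$, and let $e_i$ be its automorphism $q^j\mapsto T_{ij}q^j$. The multilinear part of $U_R^{\otimes r}$ is $R\otimes\mathcal V$. Write $a_i=b_i[x_i]$. The operator $\Theta$ does not change $x$, and it acts on $\beta(x;-)$ through the matrix over $R$ given by
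\begin{equation*}
\Theta:\ b_i\mapsto e_1^{-1}\big(b_1^{-1}\,b_i\,e_i(b_1)\big).
\end{equation*}
Let $\Pi$ be the map $(b_1,\dots,b_r)\mapsto b_1$, which applies the counit to the last $r-1$ factors. The coordinates of $\Pi\beta$ are the coefficients of the words $q\cdots q\,p_{x_1}\cdots p_{x_r}$ in $\partial_{p_0}\gamma$. By Lemmas \ref{lemma:inner} and \ref{lemma:blocks},
\begin{equation}\label{eq:system}
(\Theta-1)\beta=0,\qquad\Pi\beta=0.
\end{equation}

Put $T_S=\prod_{j\in S}T_{1j}$ and $\Delta=\prod_{S\neq\emptyset}(1-T_S)\in R$. We claim that the matrix of the system \eqref{eq:system} has a left inverse over $R[1/\Delta]$. Consider the coalgebra map
\begin{equation*}
\Psi(k,c_2,\dots,c_r)=\big(k\,e_1(k)^{-1},\ k\,c_2\,e_2(k)^{-1},\dots,\ k\,c_r\,e_r(k)^{-1}\big).
\end{equation*}
On primitive elements it is $(k,c_i)\mapsto\big((1-e_1)k,\ c_i+(1-e_i)k\big)$. On Lie words in the letters indexed by $S$, the operator $1-e_1$ is the scalar $1-T_S$. By the Poincar\'e-Birkhoff-Witt theorem, $\Psi$ is therefore invertible on the multilinear part once $\Delta$ is inverted. For the same reason, so is the map $k\mapsto k\,e_1(k)^{-1}$.

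A direct substitution gives
\begin{equation*}
\Psi^{-1}\Theta\Psi(k,c_2,\dots,c_r)=\big(k,e_1^{-1}(c_2),\dots,e_1^{-1}(c_r)\big).
\end{equation*}
Decompose the multilinear part according to the set $S$ of letters which occur in $c_2,\dots,c_r$. On the summand indexed by $S$, the operator $\Psi^{-1}\Theta\Psi-1$ is the scalar $T_S^{-1}-1$, which is a unit for $S\neq\emptyset$. The summand $S=\emptyset$ consists of the tensors $k\otimes1\otimes\dots\otimes1$. On it, $\Pi\Psi$ is the invertible map $k\mapsto k\,e_1(k)^{-1}$. This proves the claim.

Clearing denominators in the left inverse, we find that $\Delta^N$ annihilates every solution of \eqref{eq:system} in every $R$-module, for some $N=N(r,n)$. This is the case $i=1$. Finally, the equation $\rho\beta=\beta$ expresses $\beta(x_2-x_1,\dots,x_r-x_1,-x_1;-)$ as the image of $\beta(x;-)$ under an invertible matrix over $R$. Such a matrix commutes with the operators $\Delta(x_i-x_{i-1})\in R$. The remaining cases follow by induction on $i$.
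\end{proof}

The proposition also holds for functions with values in a vector space, as one sees by composing with linear forms.

\section{Relations to the linearized double shuffle equations}

A solution $\psi\in\ls_{w,d}$ gives rise to a bialternal function in two ways, which are dual to each other. The first leads to the pentagon equation, and the second to the upper bound.

\subsection{Comparison with the pentagon equation}

Let $G=\Z^d$, and let $\psi$ be a Lie polynomial of depth $d\geq2$. We define a Lie series $\tau_\psi$ on $G$ with values in the symmetric algebra of the dual of $G\otimes\Q$. If $a_1,\dots,a_d$ is a basis of $G$ with dual basis $u_1,\dots,u_d$, put $\tau_\psi(a)=\psi^\sharp(u_1,\dots,u_d)$. Otherwise put $\tau_\psi(a)=0$. Let
\begin{equation*}
H_\psi(x_0,\dots,x_d)=\tau_\psi(x_1-x_0,\dots,x_d-x_0).
\end{equation*}

\begin{lemma}\label{lemma:dict}
\begin{enumerate}
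\item The function $H_\psi$ is cyclic and bialternal if and only if $\psi\in\ls_{w,d}$.
\item The equation \eqref{eq:LP} holds if and only if $\sum_z\tau_\psi(z)\Omega(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rotating the points $x_i$ rotates $u_0,\dots,u_d$, where $u_0=-u_1-\dots-u_d$. The basis dual to the steps $x_i-x_{i-1}$ is $v_i=u_i+\dots+u_d$. An alternal function changes only by the sign $(-1)^{d-1}$ when its arguments are reversed, so $H_\psi^\flat=(-1)^{d-1}f_\psi(v_d,\dots,v_1)$. The statement now follows from Theorem \ref{thm:push}.

(2) In $\bar\frakt$, consider the generating series
\begin{equation*}
q_y=e^{y\ad X_1}t_{13},\qquad p_x=e^{x\ad X_2}t_{23},\qquad t_z=e^{z\ad X_1}t_{12}.
\end{equation*}
We have $q_y=e^{-y\ad X_3}t_{13}$ and $p_x=e^{-x\ad X_3}t_{23}$, so by Lemma \ref{lemma:flat} the coefficients of these two series generate a free Lie algebra. Apply $e^{\ad(yX_1+xX_2)}$ to the relations $[t_{12},t_{13}]=[t_{13},t_{23}]$ and $[t_{12},t_{23}]=[t_{23},t_{13}]$. This shows that $\ad t_z$ acts on the free Lie algebra by the formulas \eqref{eq:Dz}. Also, $e^{z\ad(X_1+X_2)}(t_{13}+t_{23})=p_z+q_z$.

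Let $t_z$ act on the enveloping algebra of the free Lie algebra by $D_z$, and let the free Lie algebra act by left multiplication. The right hand side of \eqref{eq:LP} is then the result of applying $\psi(X_1,t_{12}+t_{13})$ to the unit. Hence the difference of the two sides of \eqref{eq:LP} is the value at $z=0$ of $\psi^\sharp(\partial/\partial z)\,\Omega(z)$. By \eqref{eq:Omega}, its component with colours $c$ has the generating polynomial
\begin{equation*}
\sum_Mn_{c,M}\,\psi^\sharp(M^Tu).
\end{equation*}
If $u$ is dual to the basis $a$, then $M^Tu$ is dual to $M^{-1}a$. So this polynomial is the coefficient of $c^1_{a_1}\cdots c^d_{a_d}$ in $\sum_z\tau_\psi(z)\Omega(z)$. The coefficients for which $a$ is not a basis vanish.
\end{proof}

\begin{theorem}\label{thm:A}
For $d\geq2$ we have $\lgrt_{w,d}\subset\ls_{w,d}$, and the codimension is $O(w^{d-3})$. It is zero for $d\leq4$.
\end{theorem}

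\begin{proof}
Let $\psi\in\lgrt_{w,d}$. By Lemma \ref{lemma:dict} and \eqref{eq:B},
\begin{equation*}
H_\psi(x_0,\dots,x_d)=B_{\tau_\psi}(c^0_{x_0},\dots,c^d_{x_d})
\end{equation*}
for every colouring in which $c^0=p$ and some $c^i=q$. Choosing $c^0=c^1=p$ and $c^2=q$, we see that $H_\psi$ is invariant under rotation. Next, take two non-empty words of steps, and lift one of their letters to $G\times\{1\}$ and all others to $G\times\{0\}$. Every shuffle of the lifted words is the sequence of steps of a colouring as above. As we saw in the proof of Lemma \ref{lemma:blocks}, $B_{\tau_\psi}$ is the restriction of a bialternal function on $G\times\Z$. Hence $H_\psi$ is bialternal and $\psi\in\ls_{w,d}$.

Conversely, let $\mathcal K_r\subset\ls_{w,d}$ consist of those $\psi$ for which the defect of $H_\psi$ vanishes on all words with at most $r$ letters $p$. By Lemma \ref{lemma:blocks}, $\mathcal K_2=\ls_{w,d}$, and the defect of an element of $\mathcal K_{d-2}$ is zero. Lemma \ref{lemma:dict} then gives $\mathcal K_{d-2}=\lgrt_{w,d}$. This settles the case $d\leq4$.

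Let $2\leq r\leq d-3$ and $n=d-r$. The map $\psi\mapsto\beta$ is injective on $\mathcal K_r/\mathcal K_{r+1}$. Put $h_i=x_i-x_{i-1}$. By \eqref{eq:coeff}, $\beta(x;y)$ vanishes unless $h_1,\dots,h_r,y_1,\dots,y_n$ is a basis of $G$. On a basis it is a fixed $\mathcal V$-valued polynomial of degree $w-d$, evaluated at the dual basis $\eta_1,\dots,\eta_r,u_1,\dots,u_n$.

Replacing $y_j$ by $y_j-h_i$ for $j\in S$ replaces $\eta_i$ by $\eta_i+\sum_{j\in S}u_j$, and leaves the other dual vectors unchanged. So $1-T_S(h_i)$ is a finite difference operator in the variable $\eta_i$, and it lowers the degree in $\eta_i$ by exactly one. By Proposition \ref{prop:main}, our polynomial has degree less than $N(2^n-1)$ in each $\eta_i$. The space of such homogeneous polynomials has dimension $O(w^{n-1})$. Since $n\leq d-2$, summing over $r$ proves the theorem.
\end{proof}

\subsection{The upper bound}

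\begin{theorem}\label{thm:B}
For $d\geq2$,
\begin{equation*}
\limsup_{w\to\infty}\frac{\dim\ls_{w,d}}{(w/2)^{d-1}}\leq\frac1{d!}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $k=w-d\geq1$. This time we take $G=\Q$, and attach to $\psi\in\ls_{w,d}$ the scalar function
\begin{equation*}
H(x_0,\dots,x_d)=f_\psi(x_1-x_0,\dots,x_d-x_0).
\end{equation*}
We have $H^\flat=\psi^\sharp$, so $H$ is cyclic and bialternal by Theorem \ref{thm:push}. Let $\mathcal K$ be the space of those $f=f_\psi$ for which the defect of $H$ is zero.

We first show that $\mathcal K$ has codimension $O(w^{d-2})$. Filter $\ls_{w,d}$ as in the previous proof. By \eqref{eq:coeff}, the leading term $\beta(x;y)$ is now a homogeneous polynomial of degree $k$ in $x$ and $y$. Put $\partial_S=\sum_{j\in S}\partial/\partial y_j$. On polynomials, $1-T_S(x_1)=1-e^{-x_1\partial_S}$ is the product of $x_1\partial_S$ and an invertible operator, and all of these operators commute. So Proposition \ref{prop:main} gives $\prod_{S\neq\emptyset}\partial_S^N\beta=0$. A non-zero homogeneous differential operator with constant coefficients is surjective on polynomials. Its kernel in degree $k$ and in $d$ variables therefore has dimension $O(k^{d-2})$. It remains to bound $\dim\mathcal K$.

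Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. Let $f\in\mathcal K$, and let $a\in\Z_{(2)}^d$ have at least one odd entry. Give the even entries the colour $p$ and the odd entries the colour $q$. As the defect is zero, $f(a)$ is the coefficient of this coloured word in \eqref{eq:B}, with $\tau=f$. By \eqref{eq:Dz}, every $z_i$ which contributes is the label of a letter $q$ minus either $0$ or the label of a letter $p$. So it is odd, and
\begin{equation}\label{eq:odd}
f(a)\ \text{is an integer linear combination of values of $f$ at points with only odd entries.}
\end{equation}
Let $\Lambda\subset\mathcal K$ consist of the polynomials which map $\Z_{(2)}^d$ to $\Z_{(2)}$. It is a free $\Z_{(2)}$-module of rank $\dim\mathcal K$. Suppose that $f\in\Lambda$ is even at all points with only odd entries. By \eqref{eq:odd} and the identity $f(2a)=2^kf(a)$, it is then even everywhere, so $f\in2\Lambda$. Thus $\dim\mathcal K$ is the dimension over $\mathbb F_2$ of the space of functions $f\bmod2$ on $(\Z_{(2)}^\times)^d$, for $f\in\Lambda$.

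Fix $\ell\geq1$. Divide $(\Z_{(2)}^\times)^d$ into classes according to the residue modulo $2^\ell$, taken up to a common odd factor. There are $2^{(\ell-1)(d-1)}$ classes. By homogeneity and $2$-adic continuity, the restriction of $f\bmod 2$ to a class is determined by its values at the integer points of that class with $a_1=1$. These points form a coset of $2^\ell\Z^{d-1}$. Let $\mathsf T_j$ be the shift of $a_j$ by $1$. Then $\mathsf T_j^{2^\ell}-1\equiv(\mathsf T_j-1)^{2^\ell}\bmod2$, and any product of more than $k$ operators $\mathsf T_j-1$ annihilates $f$. Hence any product of more than $k/2^\ell$ operators $\mathsf T_j^{2^\ell}-1$ annihilates $f\bmod2$. The restrictions to one class therefore span a space of dimension at most
\begin{equation*}
\binom{\lfloor k/2^\ell\rfloor+d-1}{d-1}.
\end{equation*}

The symmetric group $S_d$ permutes the classes. If a permutation other than the identity fixes a class, it multiplies a representative by a residue $\mu$ with $\mu^{d!}=1$. The number of such $\mu$ is bounded independently of $\ell$, and for given $\mu$ one entry of the representative is determined by another. So the proportion of classes with non-trivial stabilizer is $O(2^{-\ell})$.

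Since $f$ is alternal, its value at any permutation of $(a_1,\dots,a_d)$ is an integer combination of its values at the $(d-1)!$ permutations which begin with $a_1$. In a free orbit, we therefore need only $(d-1)!$ of the $d!$ classes. Altogether,
\begin{equation*}
\dim\mathcal K\leq\Big(\frac1d+O(2^{-\ell})\Big)\,2^{(\ell-1)(d-1)}\binom{\lfloor k/2^\ell\rfloor+d-1}{d-1},
\end{equation*}
where the implied constant depends only on $d$. We let $k\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{remark}\label{rmk:lower}
The order of growth in Theorem \ref{thm:B} is correct on average, so the error term in Theorem \ref{thm:A} is indeed of lower order. To see this, choose for $m<j\leq2m$ an even polynomial $f_j$ of degree at most $4m$ with $f_j(i)=\delta_{ij}$ for all integers $0\leq i\leq2m$. By Lemma \ref{lemma:closed}, the $d$-fold brackets of the cyclic functions $f_j(x_1-x_0)$ on $\Q$ give elements of $\bigoplus_{w\leq4dm+d}\ls_{w,d}$.

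Restrict them to the alphabet $\{0,m+1,\dots,2m\}$. There the generators vanish on pairs which do not contain $0$. Applying $\partial_0$ and then setting the letter $0$ equal to zero is thus a homomorphism, and it sends the $j$-th generator to the letter $j$. Its image is the free Lie algebra on $m$ letters, whose part of degree $d$ has dimension asymptotic to $m^d/d$. Consequently, $\sum_{w\leq W}\dim\ls_{w,d}$ is bounded below by a positive multiple of $W^d$ for large $W$.
\end{remark}

\end{document}
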